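# A short proof of Dunwoody's structure tree theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dunwoody proved that every network on a connected graph, not necessarily locally finite, has a canonical sequence of trees displaying the minimum cuts between its vertices and ends. We give a short, self-contained proof. Join two vertices by a *chord* when they lie on the boundary of a common tight cut, and count chords to break ties between cuts of equal capacity. The cuts that are not generated by smaller ones are then nested, by a single application of the usual counting identity for cuts. This defines all the trees at once, with no crossing numbers and no uncrossing procedure.

## 1. The theorem

A *network* is a connected graph $X$, with vertex set $V$, together with capacities $c\colon EX\to\{1,2,\dots\}$. We assume neither countability nor local finiteness.

For $A\subseteq V$, put $A^*=V\setminus A$. Let $\delta A$ be the set of edges between $A$ and $A^*$, and let $\partial A$ be the set of endpoints of these edges, on both sides. We call $A$ a *cut* if $\delta A$ is finite. Its *capacity* is $c(A)=\sum_{e\in\delta A}c(e)$. A cut is *tight* if $A$ and $A^*$ are nonempty and both induce connected subgraphs.

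A *Boolean combination* of cuts is formed by finitely many unions, intersections and complements, and is again a cut. We count $\emptyset$ and $V$ as Boolean combinations of any family.

The *corners* of two cuts $A,B$ are $A\cap B$, $A\setminus B$, $B\setminus A$ and $A^*\cap B^*$. The cuts *cross* if all four corners are nonempty. A family is *nested* if no two of its members cross.

Every ray has a tail in exactly one side of each cut. Two rays define the same *end* if they choose the same side of every cut. Let $\Omega X$ be the set of ends, and call the elements of $V\cup\Omega X$ *points*. An end *lies in* $A$ if its rays have tails in $A$. A cut $A$ *separates* two points if one lies in $A$ and the other in $A^*$.

A construction is *canonical* if it involves no choices, so that it commutes with isomorphisms of networks. In particular, its result is invariant under all automorphisms.

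**Theorem.** *Every network has a canonical nested family $\mathcal E$ of tight cuts, closed under complements, such that the following hold for every $n\ge1$, where $\mathcal E_n=\{A\in\mathcal E: c(A)\le n\}$.*

**(a)** *Every cut of capacity at most $n$ is a Boolean combination of members of $\mathcal E_n$. No member of $\mathcal E$ is a Boolean combination of cuts of smaller capacity.*

**(b)** *The pairs $\{A,A^*\}\subseteq\mathcal E_n$, with capacities $c(A)$, are the edges of a canonical tree $T_n$. There is a canonical map*
$$\nu\colon V\cup\Omega X\to VT_n\cup\Omega T_n,\qquad \nu(V)\subseteq VT_n,$$
*such that the edge $\{A,A^*\}$ separates $\nu x$ from $\nu y$ if and only if $A$ separates $x$ from $y$.*

**(c)** *We have $\nu x=\nu y$ if and only if no cut of capacity at most $n$ separates $x$ from $y$. Otherwise, the least capacity of an edge of $T_n$ separating $\nu x$ from $\nu y$ equals the least capacity of a cut separating $x$ from $y$.*

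This contains the main theorem of Dunwoody [9, Theorem 3.1]. It also contains the stronger statement obtained in the proof there: the edge sets form an increasing chain of nested sets of thin cuts, generating the corresponding Boolean rings. The version for finite networks, [9, Theorem 2.2], is deduced in Section 4. We do not claim that our trees coincide with those constructed in [9].

## 2. Earlier proofs, and what is new

Invariant nested generating sets were first constructed by Dicks and Dunwoody [5, II.2.20], by induction on $n$ and a maximality argument. Two other methods are relevant here.

**Crossing numbers.** One selects cuts that cross as few others as possible, as in Dunwoody–Krön [10], Krön [14] and Diekert–Weiß [6].

- Dunwoody's proof [9] is an induction on $n$. It uncrosses the new cuts against $\mathcal E_{n-1}$, minimises a second crossing number, and proves generation by studying rays in quotient graphs. This is still the construction used in recent work [15].
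- Elbracht, Kurkofka and Teegen [12] give a cleaner proof for arbitrary graphs, by verifying the three hypotheses of the thin splinter theorem of [11]. By their count, the nested set and its generating property take just over seven pages.
- Carmesin and Kurkofka [3] give a one-step crossing-number construction for separations of finite graphs. It extends to locally finite graphs when the order of the separations is bounded.

**Bergman's norm.** Bergman [1] defined a well-ordered norm on the cuts of a Cayley graph. Bowditch and Dunwoody [2] used such a norm to construct nested generating sets, by keeping the cuts not generated by cuts of smaller norm; see also Dicks [4]. This nestedness argument is very short. However, the norms are constructed for graphs with a cofinite group action, and their well-ordering needs a separate proof.

**What is new.** We define an elementary rank on the cuts of an arbitrary network, by counting chords. It is evidently well-ordered, it refines capacity, and it makes the short nestedness argument work in full generality. To my knowledge this rank, and the resulting proof of the theorem, are new. The proof dispenses with:

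- the recursive construction of $\mathcal E_n$ from $\mathcal E_{n-1}$;
- crossing numbers, and the lemmas on how a third cut meets the corners of two others;
- the case analysis on the positions of vertices and ends among the corners;
- a separate argument for generation, which now follows at once from the definition.

The idea of keeping the irreducible cuts and comparing their corners comes from [1, 2]. Lemma 1 is due to Thomassen and Woess [16], extending Dunwoody [8]. The passage from a nested family to a tree is standard [5, 7]. We prove all of these, so Section 3 relies on no outside result.

## 3. Proof of the theorem

### Chords

**Lemma 1.** *For any vertices $u,v$ and any $k\ge0$, only finitely many tight cuts $C$ satisfy $u\in C$, $v\notin C$ and $|\delta C|\le k$.*

*Proof.* We prove this for all graphs, connected or not, by induction on $k$. If there is no $u$–$v$ path, then $C$ can only be the component of $u$. Otherwise fix such a path. One of its finitely many edges $e$ lies in $\delta C$. Then $k\ge1$, and $C$ is a tight cut of $X-e$ with at most $k-1$ boundary edges. By induction there are finitely many such $C$ for each $e$. ∎

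For $k\ge1$, a pair of distinct vertices is a **$k$-chord** if it is contained in $\partial C$ for some tight cut $C$ with $c(C)\le k$. For a cut $A$, let $w_k(A)$ be the number of $k$-chords with one vertex in $A$ and the other in $A^*$. Put $w_0(A)=c(A)$.

**Lemma 2.** *Each $w_k(A)$ is finite.*

*Proof.* Let $C$ be a tight cut with $c(C)\le k$ such that $\partial C$ meets both $A$ and $A^*$. The edges with at least one endpoint in $C$ form a connected subgraph containing $\partial C$. So one of them lies in $\delta A$, and hence $C$ meets $\partial A$. By symmetry, $C^*$ meets $\partial A$.

Thus $C$ separates two vertices of the finite set $\partial A$. By Lemma 1 there are finitely many such $C$, and each supplies finitely many chords. ∎

### The nested family

Define the **rank** of a cut $A$ to be the finite sequence
$$r(A)=\bigl(c(A),\,w_1(A),\,\dots,\,w_{c(A)}(A)\bigr).$$
Order ranks lexicographically. This is a well-order, because the ranks with first entry $m$ all lie in $\mathbb N^{m+1}$.

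Call a cut **irreducible** if it is not a Boolean combination of cuts of smaller rank, and let $\mathcal E$ be the family of irreducible cuts.

This family is canonical. It is closed under complements, since $r(A)=r(A^*)$. By induction on rank, every cut $A$ is a Boolean combination of irreducible cuts of rank at most $r(A)$, and these have capacity at most $c(A)$. Also, a cut of smaller capacity has smaller rank. This proves (a).

Irreducible cuts are tight. Indeed, $\emptyset$ and $V$ are not irreducible. If $A$ splits into nonempty parts $P,Q$ with no edge between them, then $c(A)=c(P)+c(Q)$. Both terms are positive because $X$ is connected, so $A=P\cup Q$ is not irreducible. The same applies to $A^*$.

**Lemma 3.** *No two irreducible cuts cross.*

*Proof.* Suppose that $A,B\in\mathcal E$ cross, with $m=c(A)\le c(B)$. For a cut $S$ put
$$\rho(S)=(w_0(S),\dots,w_m(S))\in\mathbb Z^{m+1}.$$
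Order $\mathbb Z^{m+1}$ lexicographically; this order is compatible with addition. If $\rho(S)<\rho(B)$, then $r(S)<r(B)$: either $c(S)<c(B)$, or $c(S)=c(B)\ge m$ and the two vectors are initial segments of the two ranks. The same holds with $A$ in place of $B$.

Replacing $A$ or $B$ by its complement if necessary, assume that $A\cap B$ has the least value of $\rho$ among the four corners. Then
$$\rho(A\setminus B)\ge\rho(A)\qquad\text{and}\qquad\rho(B\setminus A)\ge\rho(B).\tag{1}$$
For if the first inequality failed, $A$ would be the union of the two cuts $A\cap B$ and $A\setminus B$, both of smaller rank. The second follows in the same way.

Let $d_k$ be the number of $k$-chords between $A\cap B$ and $A^*\cap B^*$, and let $d_0$ be the total capacity of the edges between these corners. Counting the contribution of each chord or edge gives the usual identity
$$w_k(A)+w_k(B)=w_k(A\setminus B)+w_k(B\setminus A)+2d_k.\tag{2}$$

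The set $B$ is connected and meets both $A$ and $A^*$, so it contains both endpoints of an edge of $\delta A$. So does $B^*$. Hence $\partial A$ meets all four corners. Since $A$ is tight of capacity $m$, any two vertices of $\partial A$ form an $m$-chord. Therefore $d_m>0$.

All the $d_k$ are nonnegative, so (2) gives $\rho(A)+\rho(B)>\rho(A\setminus B)+\rho(B\setminus A)$. This contradicts (1). ∎

### The tree

Fix $n$. By Lemma 1, any two vertices are separated by only finitely many members of $\mathcal E_n$.

An *orientation* is a subset of $\mathcal E_n$ that contains exactly one member of each pair $\{A,A^*\}$ and contains no two disjoint sets. Each point $x$ gives an orientation
$$\sigma_x=\{A\in\mathcal E_n: x\text{ lies in }A\}.$$
Join two orientations by an edge labelled $\{A,A^*\}$ if they differ on exactly that pair.

*This graph is a forest.* If an edge has label $\{A,A^*\}$, then every set common to its two orientations meets both $A$ and $A^*$. By nestedness, at most one member of any other pair $\{B,B^*\}$ does so. Hence the label determines the edge. A cycle would have to use some label twice, so there are no cycles.

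*Paths to points.* Fix a vertex $v$ of $X$, and let $x$ be any point. Any two members $A,B$ of $\sigma_v\setminus\sigma_x$ have $A\cap B\ne\emptyset$ and $A^*\cap B^*\ne\emptyset$, so by nestedness one contains the other. Each member $A$ contains only finitely many others, since they all separate $v$ from a fixed vertex of $A^*$. So the members form a finite or infinite sequence
$$A_1\subsetneq A_2\subsetneq\cdots.$$

Replacing $A_1,\dots,A_i$ in $\sigma_v$ by their complements gives an orientation. Indeed, two of the resulting sets either both belong to $\sigma_v$, or both belong to $\sigma_x$, or are $A_j^*$ and $A_l$ with $j\le i<l$. In each case they meet.

Letting $i=0,1,2,\dots$, we obtain a path $P_x$ from $\sigma_v$ whose labels are exactly the pairs separating $v$ from $x$. It either stops at $\sigma_x$ or is a ray, and it is finite when $x$ is a vertex.

*Definition of $T_n$ and $\nu$.* It follows that the orientations $\sigma_u$ with $u\in V$ all lie in one component of the forest. Let $T_n$ be this component. Each pair $\{A,A^*\}$ separates $v$ from some vertex, so it labels exactly one edge of $T_n$. Put $\nu x=\sigma_x$ if $P_x$ is finite, and let $\nu x$ be the end of $P_x$ otherwise.

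The edge $\{A,A^*\}$ divides $T_n$ into the orientations containing $A$, which we call its *$A$-side*, and those containing $A^*$. The path $P_x$ starts on the $A$-side exactly when $v\in A$, and it uses this edge exactly when $A$ separates $v$ from $x$. Therefore
$$\nu x\text{ lies on the }A\text{-side}\iff x\text{ lies in }A.\tag{3}$$
Distinct points of a tree are separated by an edge. So (3) determines $\nu$, which is therefore independent of $v$. Thus $T_n$ and $\nu$ are canonical, and (b) holds.

Finally, if a Boolean combination of some cuts separates $x$ from $y$, then so does one of those cuts. So by (a), if a cut of capacity $k\le n$ separates $x$ from $y$, then so does a member of $\mathcal E_k\subseteq\mathcal E_n$. Together with (b), this gives (c). The theorem is proved. ∎

**Example.** In a $4$-cycle with unit capacities there are no $1$-chords, and all six pairs of vertices are $2$-chords. A single vertex has rank $(2,0,3)$, while a set of two adjacent vertices has rank $(2,0,4)$. The crossing minimum cuts are therefore discarded, and $T_2$ is the star with four leaves.

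## 4. Two complements

### Finite networks

**Corollary** ([9, Theorem 2.2]). *A finite network has a canonical tree network $T$ and a canonical injection $\nu\colon V\to VT$ that preserves the maximum flow value between any two vertices. Every edge of $T$ lies between $\nu s$ and $\nu t$ for some $s,t\in V$ for which it is a minimum $s$–$t$ cut.*

*Proof.* Take $T=T_n$, where $n$ is at least the total capacity of $X$. By (c), $\nu$ is injective and preserves minimum cut values. In a finite network, the maximum value of an $s$–$t$ flow equals the minimum capacity of an $s$–$t$ cut [13]. So $\nu$ preserves maximum flow values.

Let $A\in\mathcal E$. Suppose that for all $s\in A$ and $t\in A^*$ there is a cut $B_{st}$ of smaller capacity containing $s$ but not $t$. Then $A=\bigcup_s\bigcap_t B_{st}$, contrary to (a). ∎

### Every tree edge is a minimum cut

The last assertion of the corollary also holds for infinite networks, once ends are allowed. This is not needed for the theorem, but it gives a second description of $\mathcal E$.

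**Proposition.** *A cut is irreducible if and only if, for some two points, it has least rank among the cuts separating them. In particular, every member of $\mathcal E$ has minimum capacity among the cuts separating some two points.*

*Proof.* We first prove a standard compactness fact: *if every point lies in some member of a family $\mathcal U$ of cuts, then finitely many members of $\mathcal U$ cover $V$.*

Call a set *large* if no finite subfamily of $\mathcal U$ covers it, and suppose that $V$ is large. Every large cut contains a large connected cut avoiding any given finite set $F$. To see this, remove finitely many members of $\mathcal U$ covering $F$. What remains is a large cut. As $X$ is connected, this cut has finitely many components, each of them a cut, and one of them is large.

Fix a vertex $v$. We can now choose large connected cuts $U_1\supseteq U_2\supseteq\cdots$ with $v\notin U_1$ and $U_{i+1}\cap\partial U_i=\emptyset$. The distance from $v$ to $U_i$ strictly increases, so any finite set meets only finitely many $U_i$.

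Choose $u_i\in U_i$, and join $u_i$ to $u_{i+1}$ by a path in $U_i$. The union of these paths is infinite, connected and locally finite, so it contains a ray. Only finitely many vertices of the union lie outside any given $U_i$, so the ray has a tail in every $U_i$. Its end lies in some $C\in\mathcal U$. For sufficiently large $i$, the connected set $U_i$ meets $C$ and avoids $\partial C$. Hence $U_i\subseteq C$, a contradiction. This proves the compactness fact.

Now let $A$ be irreducible. Suppose that any point $x$ in $A$ and any point $y$ in $A^*$ are separated by a cut $B_{xy}$ of smaller rank, with $x$ in $B_{xy}$. For fixed $x$, apply compactness to $A$ and the cuts $B_{xy}^*$. This gives a finite intersection $B_x$ of cuts $B_{xy}$ such that $B_x\subseteq A$ and $x$ lies in $B_x$. Applying compactness to $A^*$ and the cuts $B_x$ shows that $A$ is a finite union of cuts $B_x$. This contradicts irreducibility.

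Conversely, if $A$ is a Boolean combination of cuts of smaller rank, then any two points separated by $A$ are separated by one of those cuts. ∎
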